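\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\db}{\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title[Hypoellipticity depends on the metric]{Hypoellipticity of the $\bar\partial$-Neumann problem depends on the metric}
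\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In every dimension $n\geq3$ we construct a smooth bounded pseudoconvex domain on which the $\db$-Neumann problem is hypoelliptic for the Euclidean metric, but not for certain K\"ahler metrics arbitrarily close to it in $C^\infty$. In this respect hypoellipticity differs from subellipticity and compactness (\c Celik and Straube \cite{CS09}).
\end{abstract}
\maketitle

\section{Introduction}
W.J.~Sweeney proved in \cite{Sw72} that coercive estimates for the Neumann problem do not depend on the Hermitian metric used to form adjoints. M.~\c Celik and E.J.~Straube \cite{CS09} established the same invariance for compactness of the $\db$-Neumann operator and gave a new proof of it for subellipticity. They also pointed out that continuity in a given Sobolev space does depend on the metric, as the worm domains show. We consider the corresponding question for hypoellipticity, which to our knowledge has remained open. An operator on $L^2$ forms on $\Omega$ is \emph{locally regular} if, for every open set $U$, it sends forms which are smooth on $U\cap\bar\Omega$ to forms which are smooth on $U\cap\bar\Omega$. The $\db$-Neumann problem is \emph{hypoelliptic} in degree $q$ if its solution operator $N_q$ is locally regular.

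The known criteria suggest invariance. J.J.~Kohn \cite{K02} derived hypoellipticity from superlogarithmic estimates, and sufficient conditions in terms of multipliers are found in \cite{K00}, \cite{KZ10} and \cite{BPZ13}. For three-dimensional tubes, M.~Christ \cite{Ch02} showed that hypoellipticity of $\db_b$ modulo its kernel is equivalent to a superlogarithmic estimate. For the hypersurface
\begin{equation}\label{tube}
\Re z_2=e^{-1/|\Re z_1|^s}
\end{equation}
it holds exactly when $s<1$. L.~Baracco, T.V.~Khanh and G.~Zampieri \cite{BKZ09} proved that in the opposite range $s\geq1$ the flat lines of \eqref{tube} propagate holomorphic extendibility.

We show that hypoellipticity is not invariant. For every $n\geq3$ we construct a smooth bounded pseudoconvex Reinhardt domain $\Omega\subset\C^n$, strictly pseudoconvex outside two totally real tori. We endow it with the K\"ahler metrics
\begin{equation}\label{metric}
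g_\omega=\omega(\log|z_1|)\,|dz_1|^2+|dz_2|^2+\dots+|dz_n|^2,
\end{equation}
where $\omega$ ranges over the set $\cW$ of smooth, positive, even, $2\pi$-periodic functions, with the $C^\infty$ topology. If $\omega$ is a trigonometric polynomial, for instance $\omega=1$, then all the $N_q$ and the Bergman projection are locally regular. For a generic $\omega$, neither $N_1$ nor the Bergman projection is (Theorem~\ref{main}). The phenomenon is purely local, because $N_q$ is compact, hence globally regular, for every smooth metric. Moreover, the tori are foliated by complex tangential circles which are flat of order $s=\frac53$ and propagate holomorphic extendibility. So, in dimension at least three, such curves do not exclude hypoellipticity. We leave the case $n=2$ open.

The mechanism is as follows. At depth $e^{-t}$, the domain contains annuli of width about $t^{-3/5}$ along these circles. Over the annuli lie very small balls, whose volume acts as a weight resembling a Gaussian of width $t^{-9/10}$. A superlogarithmic estimate would require width $o(t^{-1})$. However, the Laplace transform of the weight has no zeros within distance $t^{6/5}$ of the real axis, and this suffices for local regularity. At distance $t$ the normalized transform is smaller than every power of $t^{-1}$, so a smooth change of the volume form can create zeros there, and these destroy local regularity. The use of such zeros to disprove regularity goes back to Christ and Geller \cite{CG92}. The role of logarithmic zero-free regions comes from the theory of hypoelliptic convolution equations of Ehrenpreis and H\"ormander, see \cite{H61}.

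\section{Shrinking fibres along circles}
We use coordinates $(z_1,z_2,w)\in(\C^*)^2\times\C^{n-2}$ and write $z_j=e^{y_j+ix_j}$, $y=(y_1,y_2)\in\R^2$, $x=(x_1,x_2)\in\TT^2$. For a large constant $t_0$ and $|y_2|<1$ we set
$$
t=t_0-\log(1-y_2^2),\qquad m=t^{3/5},\qquad b=t^{4/5},\qquad\theta=my_1.
$$
On $B_0=\{|y_2|<1,\ |\theta|<\frac\pi2\}$ we define
$$
\tau=\tan\theta,\qquad\psi=-m\log\cos\theta,\qquad f_\pm=\psi\pm b.
$$
Fix a smooth convex function $\varphi$ on $\R$ with $\varphi=0$ on $(-\infty,0]$ and $\varphi(1)=1$. By convexity, $\varphi'\geq\varphi$ on $(-\infty,1]$. Our domain is
\begin{equation}\label{domain}
\Omega=\{y\in B_0,\ \Phi<1\},\qquad\Phi=|w|^2e^{f_+}+\varphi(f_-).
\end{equation}
Equivalently, $\Omega=\{y\in B,\ |w|^2<F(y)\}$, where
$$
B=\{y\in B_0:\ f_-<1\},\qquad F=e^{-f_+}(1-\varphi(f_-)).
$$
Its closure is the union of $\{\Phi\leq1\}$ and the two tori
$$
\Sigma=\{y_1=0,\ y_2=\pm1,\ w=0\}.
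$$

We begin with the Hessians of $f_\pm$. Regard for a moment $y_1$ and $t$ as independent variables, and put $\mu=\frac35$, $L=-\log\cos\theta$. Then $\psi_t=\frac{\mu m}t(L+\theta\tau)\geq0$, and the second differential of $\psi$ is
\begin{equation*}
\begin{split}
d^2\psi&=m\Big[(1+\tau^2)d\theta^2+4\mu\tau\,d\theta\frac{dt}t-\mu\big((1-\mu)L+(1+\mu)\theta\tau\big)\frac{dt^2}{t^2}\Big]\\
&\geq\frac m2(1+\tau^2)d\theta^2-\frac Ct\psi_t\,dt^2.
\end{split}
\end{equation*}
Here $C$ is absolute, and we used $\frac{\tau^2}{1+\tau^2}=\sin^2\theta\leq\theta\tau$. Put $\kappa=\psi_t+b_t=\partial_tf_+$. Where $f_-\geq0$ we have $L\geq t^{1/5}$. Hence, for $t_0$ large,
\begin{equation}\label{tip}
|\tau|\geq1\quad\text{and}\quad\partial_tf_-\geq\tfrac12\kappa\qquad\text{on }\{f_-\geq0\}.
\end{equation}
Now let $t=t(y_2)$ again. We have $t''\geq(t')^2$, $t''\geq2e^{2(t-t_0)}$ and $|b_{tt}|\leq b_t/t$. For $t_0$ large, the Hessians with respect to $y$ therefore satisfy
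\begin{equation}\label{hess}
\Hess f_+\geq\tfrac14\cQ\ \text{ on }B_0,\qquad\Hess f_-\geq\tfrac14\cQ\ \text{ on }\{f_-\geq0\},
\end{equation}
where $\cQ=m(1+\tau^2)d\theta^2+\kappa t''dy_2^2$. Also, $t^{-3/5}$ is concave in $y_2$. Thus $B_0$ is convex, and so is $B$.

We fix such a $t_0$, with $m\geq2$. From now on the constants $c,C>0$ may depend on it. From $\kappa\geq c(1+|\tau|)/t$, $t''/t\geq cm^2$ and $m\,dy_1=d\theta-\mu\theta\,dt/t$ we obtain
\begin{equation}\label{Qlow}
\cQ\geq c\,m^2(1+|\tau|)\,|dy|^2.
\end{equation}
Finally, $df_+=m\tau\,d\theta+(\mu\psi/t+b_t)dt$, and $\mu\psi/t+b_t\leq\min(\kappa,C)$ when $f_-\leq1$. Hence
\begin{equation}\label{grad}
(df_+)^2\leq Cm\,\cQ\qquad\text{on }\{f_-\leq1\}.
\end{equation}

\begin{Pro}\label{geometry}
\begin{itemize}
\item[(i)] The function $\Phi$ is plurisubharmonic in $\Omega$ and satisfies $|\nabla\Phi|\leq Ce^{2t}$ there. Its complex Hessian is at least $c/t$ on $\{\frac12\leq\Phi\leq1\}$.
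\item[(ii)] $\Omega$ is a bounded pseudoconvex domain with $C^\infty$ boundary, strictly pseudoconvex outside $\Sigma$.
\item[(iii)] If a holomorphic function in $\Omega$ extends across one point of a circle $\Sigma\cap\{z_2=\mathrm{const}\}$, then it extends across every point of that circle.
\end{itemize}
\end{Pro}
\begin{proof}
(i): By \eqref{hess} and $\varphi'\geq\varphi$, the complex Hessian of $\Phi$ on $\{\Phi\leq1\}$ is at least
$$
|dw+w\,\partial f_+|^2+c\,\Phi\,\cQ,
$$
where $\cQ$ is read as a Hermitian form in the $dz_j/z_j$. The lower bound follows from \eqref{Qlow} and \eqref{grad}. On $\{\Phi\leq1\}$ we have $\psi\leq b+1$, so $|\tau|\leq e^{2t^{1/5}}$ and $e^{f_+}\leq e^{2b+1}$. Thus every partial derivative of $\Phi$, as a function of $(y_1,w,t)$, is $O(e^{3b})$ there. Since $|t'|\leq Ce^t$, the gradient bound follows.

(ii): On $\{\Phi=1\}$, the derivative of $\Phi$ along the dilations of $(y_1,w)$ is positive. Hence $\partial\Omega\setminus\Sigma$ is smooth, and it is strictly pseudoconvex by (i).

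Let $(y_1,w)\neq0$ be small. By \eqref{tip}, the function $t\mapsto\Phi(y_1,w,t)$ is nondecreasing, from a value less than $1$ at $t_0$ to $+\infty$, and its derivative is at least $\kappa/2\geq c/t$ where $\Phi=1$. So $\Phi=1$ has a unique solution $t=t_*(y_1,w)$. It is smooth and tends to $+\infty$ as $(y_1,w)\to0$. By implicit differentiation, each derivative of $t_*$ is bounded by $e^{o(t_*)}$. Therefore $h=e^{t_0-t_*}$ extends smoothly by $h(0)=0$, and is flat at $0$. For $(y_1,w)$ small we have
\begin{equation}\label{graph}
\Omega=\{h(y_1,w)<1-y_2^2\}.
\end{equation}
So the boundary is smooth at $\Sigma$, and it is pseudoconvex there by continuity. Note that $t_*(y_1,0)\sim(\frac\pi{2|y_1|})^{5/3}$.

(iii): We use the method of \cite{BKZ09}, which compares the flatness of the boundary with the harmonic measure of discs squeezed along the curve. By symmetry we may assume that $z_2=e$ on the circle. Expand the function in powers of $z_2-(e-1)$, and let $R(z_1,w)$ be the Hartogs radius of the series. Then $v=-\log R$ is plurisubharmonic or identically $-\infty$, and $v\leq Ch$ by \eqref{graph}. By hypothesis, $v\leq-\epsilon<0$ near a point $(e^{ix_1^0},0)$.

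For large $t$ we have $h(y_1,0)\leq Ce^{-t}$ when $|y_1|\leq1/m$. The maximum principle in the half-strip $\{|y_1|<1/m,\ x_1>x_1^0\}$ gives
$$
v(z_1,0)\leq Ce^{-t}-\epsilon\,e^{-\frac\pi2m(x_1-x_1^0)}\cos\big(\tfrac\pi2my_1\big).
$$
On the whole circle, then, $v\leq Ce^{-t}-\epsilon e^{-\pi^2m}$, which is negative for large $t$. This means $R>1$ there.
\end{proof}

The torus $\TT^2$ acts on $\Omega$ by rotation of $(z_1,z_2)$ and preserves the metrics \eqref{metric}. We say that a form has \emph{frequency} $\nu\in\Z^2$ if it is $e^{i\nu\cdot x}$ times an invariant form. Because the fibres are so small, the equation $\db u=\alpha$ gains more than one logarithm of the frequency in every degree but the first.

\begin{Pro}\label{gap}
Let $\alpha$ be a $\db$-closed $L^2$ form of type $(0,q)$, $q\geq2$, and of frequency $\nu$. If $\ell=\log|\nu|$ is large, then $\alpha=\db u$ for some $u$ of frequency $\nu$ with $\|u\|\leq C\ell^{-3/2}\|\alpha\|$.
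\end{Pro}
\begin{proof}
All the norms $g_\omega$ are equivalent, so we work with the Euclidean metric. We use H\"ormander's theorem in the form given in \cite[VIII.6]{D}. If $\Psi\in C^\infty(\Omega)$ is strictly plurisubharmonic and its complex Hessian has eigenvalues $\lambda_1\leq\dots\leq\lambda_n$, then a closed $(0,q)$-form $v$ equals $\db r$ for some $r$ with
$$
\int|r|^2e^{-\Psi}\leq C\int\frac{|v|^2e^{-\Psi}}{\lambda_1+\dots+\lambda_q},
$$
whenever the right side is finite. We choose
$$
\Psi=|z|^2+|w|^2+e^{\ell^4(\Phi-1)}+\sum_\pm e^{\ell^2(\pm y_2-1)}+\frac{\log(1+\ell^4|w|^2)}{\log\ell}.
$$
Each term is plurisubharmonic and bounded independently of $\ell$, and $\lambda_1\geq1$. Where $t\leq\ell/5$ and $\Phi\geq1-2\ell^{-4}$, Proposition~\ref{geometry}~(i) gives $\lambda_1\geq c\ell^3$. Where $t\geq\ell/5$, we have $|w|\leq\ell^{-2}$ and $1-|y_2|\leq\ell^{-2}$. There the last two terms have Hessian at least $c\ell^3$ in the $n-1$ variables $(z_2,w)$, so $\lambda_2\geq c\ell^3$.

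Let $\chi$ be an invariant cut-off which equals $1$ on the rest of $\Omega$ and is supported in the compact set $\{t\leq\ell/4,\ \Phi\leq1-\ell^{-4}\}$. By Proposition~\ref{geometry}~(i), we can take $|\nabla\chi|\leq C\ell^4e^{\ell/2}\leq C|\nu|^{3/4}$. Put $v=N_q\alpha$. This form is closed and has frequency $\nu$. By interior ellipticity,
$$
|\nu|\,\|\chi v\|\leq C\|\chi v\|_1\leq C\big(\|\db^*v\|+|\nu|^{3/4}\|v\|\big).
$$
With $r$ as above, it follows that
\begin{equation*}
\begin{split}
\|v\|^2=\langle r,\db^*v\rangle&\leq C\big(\ell^{-3/2}\|v\|+\|\chi v\|\big)\|\db^*v\|\\
&\leq C\ell^{-3/2}\|v\|\,\|\db^*v\|+C|\nu|^{-1}\|\db^*v\|^2.
\end{split}
\end{equation*}
Hence $\|v\|\leq C\ell^{-3/2}\|\db^*v\|$. Since $\|\db^*v\|^2=\langle\alpha,v\rangle$, the form $u=\db^*v$ has the required bound.
\end{proof}

In the first degree there is no such gain, and we study instead the Laplace transforms
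$$
c_k^\omega(\xi)=\int_Be^{\xi\cdot y}F(y)^k\,\omega(y_1)\,dy,\qquad\xi\in\C^2,\quad k=1,2,\dots
$$
We omit $\omega$ when it equals $1$. For $\xi$ real, we denote by $\E$ the expectation for the probability measure $e^{\xi\cdot y}F^kdy/c_k(\xi)$ on $B$.

\begin{Lem}\label{variance}
For all $\xi\in\R^2$ and $k\geq1$ we have $\E|y-\E y|^2\leq C/(k+|\xi_1|)$.
\end{Lem}
\begin{proof}
Put $W=-\log F$ and $r=\varphi'(f_-)/(1-\varphi(f_-))$. The derivatives of $W$ in $y_1$ are
$$
W_1=(1+r)m^2\tau,\qquad W_{11}=(1+r)m^3(1+\tau^2)+m^4\tau^2\Big(r^2+\frac{\varphi''}{1-\varphi}\Big).
$$
Let $\sigma=(m^4+W_1^2)^{-1/2}\leq1$. By \eqref{hess} and \eqref{Qlow},
$$
\Hess W\geq\tfrac14(1+r)\cQ\geq c\,\sigma^{-1}|dy|^2.
$$
The Brascamp--Lieb inequality \cite{BL76} states that, for a probability measure $e^{-V}dy$ on a convex domain with $\Hess V>0$, the variance of a function $f$ is at most the mean of $\langle(\Hess V)^{-1}\nabla f,\nabla f\rangle$. It gives
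$$
\E|y-\E y|^2\leq Ck^{-1}\E\sigma.
$$
Now $(1-\varphi)^{-1}\leq1+r$, and $|\tau|\geq1$ where $r\neq0$. Thus $0\leq W_{11}\leq C\sigma^{-2}$, and $|\partial_{y_1}\sigma|\leq C$. Since $F$ vanishes on $\partial B$, integration by parts in $y_1$ yields
$$
|\xi_1|\,\E\sigma=\big|k\,\E(W_1\sigma)-\E(\partial_{y_1}\sigma)\big|\leq k+C.
$$
Together with $\E\sigma\leq1$, this proves the lemma.
\end{proof}

When $k+|\xi_1|$ is small we compute almost exactly. Cauchy's beta integral and the product formula for $\Gamma$ give, for $p\geq0$,
\begin{equation}\label{beta}
\begin{split}
\int_{-\pi/2}^{\pi/2}e^{\zeta\theta}\cos^p\theta\,d\theta&=\frac{\pi\,2^{-p}\,\Gamma(p+1)}{\Gamma(1+\frac{p+i\zeta}2)\Gamma(1+\frac{p-i\zeta}2)}\\
&=C_p\prod_{j\geq1}\Big(1+\frac{\zeta^2}{(p+2j)^2}\Big).
\end{split}
\end{equation}
Accordingly, for real $a$ and $\xi_1$, we set
$$
\gamma_t(a)=\prod_{j\geq1}\frac{\rho_j^2+(\xi_1+ia)^2}{\rho_j^2+\xi_1^2},\qquad\rho_j=m(km+2j).
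$$

\begin{Pro}\label{gauss}
Fix $M>0$. Let $\xi\in\R^2$ and $\ell=\log|\xi|\to\infty$, with $k+|\xi_1|\leq\ell^3$ and $\pm\xi_2>0$. Uniformly for $a\in\R$ and $A\in\R^2$ of size at most $M\ell$, we have
\begin{itemize}
\item[(i)] $|\gamma_\ell(a)|\geq\exp(-a^2\ell^{-9/5})$ and $|\partial_a\log\gamma_\ell(a)|\leq C\ell^{-3/5}$,
\item[(ii)] $0<\gamma_\ell(a)\leq\exp(-ca^2\ell^{-9/5})$ if $\xi_1=0$ and $k=n-2$,
\item[(iii)] $\E e^{iA\cdot y}=e^{\pm iA_2}\gamma_\ell(A_1)(1+o(1))+O(e^{-\sqrt\ell})$.
\end{itemize}
\end{Pro}
\begin{proof}
Let $|t-\ell|\leq\sqrt\ell$ and $\zeta=\xi_1+ia$. Since $\rho_j\geq m^2\sim\ell^{6/5}$, we have $|a|\leq m^2/2\leq\rho_j/2$ for large $\ell$. Hence $|\rho_j^2+\zeta^2|\geq\frac14(\rho_j^2+\xi_1^2)$. Comparison with integrals gives
\begin{equation}\label{sums}
\sum_j\frac1{\rho_j^2}\leq\frac1{2m^3},\qquad\sum_j\frac{|\xi_1|+|a|}{\rho_j^2+\xi_1^2}\leq\frac Cm.
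\end{equation}

(i): We have $\log\gamma_t(a)=\sum_j\sum_\pm\log\big(1+\frac{ia}{\xi_1\pm i\rho_j}\big)$. For each $j$, the two terms of first order in $a$ have a purely imaginary sum, and the remainder is at most $2a^2/\rho_j^2$. This gives the lower bound. Termwise differentiation, together with \eqref{sums} and $0\leq\partial_t\rho_j\leq2\rho_j/t$, gives
$$
|\partial_a\log\gamma_t(a)|\leq\frac Cm,\qquad|\partial_t\log\gamma_t(a)|\leq\frac{C|a|}{tm}.
$$
This proves (i), and also
\begin{equation}\label{slow}
\gamma_t(a)=\gamma_\ell(a)\big(1+O(\ell^{-1/10})\big)\qquad\text{for }|t-\ell|\leq\sqrt\ell.
\end{equation}

(ii): In this case $\gamma_t(a)=\prod_j(1-a^2/\rho_j^2)$ and $\sum_j\rho_j^{-2}\geq cm^{-3}$.

(iii): By symmetry we assume $\xi_2>0$, so that $\frac12e^\ell\leq\xi_2\leq e^\ell$. Consider the integrals over a slice
$$
I(t,\zeta)=\int_{f_-<1}e^{\zeta y_1}F^k\,dy_1,\qquad I_0(t,\zeta)=\int_{|\theta|<\pi/2}e^{\zeta y_1-kf_+}\,dy_1.
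$$
By \eqref{beta}, $I_0(t,\zeta)=\gamma_t(a)I_0(t,\xi_1)$. In particular $|\gamma_t|\leq1$. The two integrals differ only through the region $\psi\geq b$, so
$$
|I(t,\zeta)-I_0(t,\zeta)|\leq\frac\pi m\,e^{-2kb}\,e^{\frac{\pi|\xi_1|}{2m}}.
$$
Integrating only over $\ell^{-3}\leq\frac\pi2-|\theta|\leq2\ell^{-3}$, we find
$$
I_0(t,\xi_1)\geq\frac c{m\ell^3}\,e^{-kb}\,e^{\frac{\pi|\xi_1|}{2m}}\,(2\ell^3)^{-km}.
$$
Since $b\sim\ell^{4/5}$ and $m\sim\ell^{3/5}$, we get, for $|t-\ell|\leq\sqrt\ell$,
\begin{equation}\label{slice}
I(t,\zeta)=I(t,\xi_1)\big(\gamma_t(a)+O(e^{-\sqrt\ell})\big),\qquad I(t,\xi_1)\geq e^{-\ell^4}.
\end{equation}

We claim that $y_2$ lies outside the interval $J=\{y_2>0:|t-\ell|\leq\sqrt\ell\}$ with probability $O(e^{-\sqrt\ell})$. By \eqref{tip}, $I(t,\xi_1)$ is nonincreasing in $t$. Let $t_1=t(1-1/\xi_2)=\ell+O(1)$. Integration over $1/\xi_2\leq1-y_2\leq2/\xi_2$ shows that
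$$
c_k(\xi)\geq c\,e^{\xi_2-\ell}I(t_1,\xi_1)\geq c\,e^{\xi_2-\ell-\ell^4}.
$$
The part of $(-1,1)$ to the right of $J$ has length $O(e^{-\ell-\sqrt\ell})$, so it contributes at most $Ce^{\xi_2-\ell-\sqrt\ell}I(t_1,\xi_1)$ to $c_k(\xi)$. To the left of $J$ we have $\xi_2(1-y_2)\geq ce^{\sqrt\ell}$, so that part contributes at most $C\exp(\xi_2-ce^{\sqrt\ell}+\ell^3)$. The claim follows.

On $J$ we have $e^{iA_2y_2}=e^{iA_2}(1+o(1))$. So (iii) follows from \eqref{slow} and \eqref{slice}.
\end{proof}

\begin{Cor}\label{zeros}
\begin{itemize}
\item[(i)] Let $\omega\in\cW$ be a trigonometric polynomial and let $M>0$. For all large $\xi\in\R^2$, all $A\in\R^2$ with $|A|\leq M\log|\xi|$ and all $k\geq1$,
$$
|c_k^\omega(\xi+iA)|\geq|\xi|^{-1}c_k^\omega(\xi).
$$
\item[(ii)] For every $\omega$ in a dense $G_\delta$ subset of $\cW$, there are arbitrarily large integers $\lambda$ such that $c_{n-2}^\omega(2i\beta,2\lambda)=0$ for some $\beta\in(0,\log\lambda)$.
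\end{itemize}
\end{Cor}
\begin{proof}
(i): We must bound $|\E(\omega e^{iA\cdot y})|$ from below. If $k+|\xi_1|\geq\ell^3$, Lemma~\ref{variance} gives
$$
\big|\E\big(\omega e^{iA\cdot(y-\E y)}\big)-\E\omega\big|\leq CM\ell^{-1/2},
$$
which is enough. Otherwise we apply Proposition~\ref{gauss}~(i) and (iii), with $M+1$ in place of $M$, to each of the finitely many exponentials in $\omega$. We obtain
\begin{equation}\label{trig}
\E(\omega e^{iA\cdot y})=e^{\pm iA_2}\gamma_\ell(A_1)\big(\omega(0)+o(1)\big)+O(e^{-\sqrt\ell}).
\end{equation}
The modulus is at least $c\exp(-M^2\ell^{1/5})$, which is much larger than $|\xi|^{-1}=e^{-\ell}$.

(ii): Take $k=n-2$, $\xi=(0,2\lambda)$ and $a=\lfloor\log\lambda\rfloor$. Let $\cW_r$ be the set of those $\omega\in\cW$ for which $\E(\omega(y_1)\cos ay_1)<0$ for some integer $\lambda\geq r$. This set is open.

To see that it is dense, let $\omega_0\in\cW$ be a trigonometric polynomial and put
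$$
\omega=\omega_0-e^{-a^{1/10}}\cos ay_1.
$$
Then $\omega\to\omega_0$ in $C^\infty$ as $\lambda\to\infty$. By \eqref{trig} and Proposition~\ref{gauss}~(ii), both $\E(\omega_0\cos ay_1)$ and $\E\cos2ay_1$ are $O(e^{-ca^{1/5}})$. Hence
$$
\E(\omega\cos ay_1)=-\tfrac12e^{-a^{1/10}}+O(e^{-ca^{1/5}})<0
$$
for large $\lambda$.

By Baire's theorem, $\bigcap_r\cW_r$ is a dense $G_\delta$. For $\omega$ in it, the function $\beta\mapsto c_{n-2}^\omega(2i\beta,2\lambda)$ is real, because $F$ and $\omega$ are even in $y_1$. It is positive at $0$, and it is negative at $a/2$ for arbitrarily large $\lambda$.
\end{proof}

We now pass to complex frequencies. From here on, norms, adjoints, the operators $N_q$ and the Bergman projection $P$ refer to $g_\omega$. Let $\cH$ be the space of invariant $L^2$ forms of all types $(0,q)$, $0\leq q\leq n$. Fourier expansion in $x$ identifies the space of all $L^2$ forms with $L^2(\TT^2;\cH)$. The operators $N_q$ and $P$ become Fourier multipliers, with symbols $N_q(\nu)$ and $P(\nu)$ acting on $\cH$. Since $\db(y_j+ix_j)=0$, we may define on $\cH$, for $\zeta\in\C^2$,
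$$
D_\zeta=e^{-i\zeta\cdot x}\,\db\,e^{i\zeta\cdot x}=e^{\zeta\cdot y}\,\db\,e^{-\zeta\cdot y}=\db-\db(\zeta\cdot y)\wedge,\qquad D_\zeta'=(D_{\bar\zeta})^*.
$$
These differ from $\db$ and $\db^*$ by bounded operators which are complex linear in $\zeta$.

Let $\ell=\log|\Re\zeta|$ be large, and let $\nu$ be a lattice point nearest to $\Re\zeta$. Multiplication by $e^{(\zeta-\nu)\cdot y}$ conjugates $D_\nu$ to $D_\zeta$, and the modulus of this function is bounded above and below uniformly in $\zeta$. By H\"ormander's theorem and Proposition~\ref{gap}, every $\alpha\in\ker D_\zeta$ of degree $q\geq1$ can therefore be written as
\begin{equation}\label{solve}
\alpha=D_\zeta u,\qquad\|u\|\leq\begin{cases}C\|\alpha\|&\text{if }q=1,\\C\ell^{-3/2}\|\alpha\|&\text{if }q\geq2.\end{cases}
\end{equation}

In degree $0$, an orthogonal basis of $\ker D_\zeta$ is given by $e_{\zeta,\iota}=e^{\zeta\cdot y}w^\iota$, where $\iota$ runs over the multi-indices. The functions $e_{\zeta,\iota}$ and $e_{\bar\zeta,\iota'}$ are orthogonal for $\iota\neq\iota'$. Integration over the fibres gives
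\begin{equation}\label{moment}
\langle e_{\zeta,\iota},e_{\bar\zeta,\iota}\rangle=C_\iota\,c^\omega_{|\iota|+n-2}(2\zeta_1+2,2\zeta_2+2),\qquad C_\iota>0.
\end{equation}

\begin{Pro}\label{symbol}
Let $\omega\in\cW$ be a trigonometric polynomial. For every $M>0$ there is $R_M$ such that $P(\nu)$ and $N_q(\nu)$, for $|\nu|>R_M$, are the values of holomorphic operator functions of norm $O(|\Re\zeta|^4)$ on
$$
U_M=\{\zeta\in\C^2:\ |\Re\zeta|>R_M,\ |\Im\zeta|<M\log|\Re\zeta|\}.
$$
\end{Pro}
\begin{proof}
Write $R=|\Re\zeta|$. We set $\Pi_\zeta=0$ in positive degree, and on functions
$$
\Pi_\zeta f=\sum_\iota\frac{\langle f,e_{\bar\zeta,\iota}\rangle}{\langle e_{\zeta,\iota},e_{\bar\zeta,\iota}\rangle}\,e_{\zeta,\iota}.
$$
By \eqref{moment} and Corollary~\ref{zeros}~(i), this is holomorphic on $U_M$ when $R_M$ is large, and $\|\Pi_\zeta\|\leq CR$. In degree $0$ it is the projection onto $\ker D_\zeta$ which annihilates the range of $D_\zeta'$. Moreover $\Pi_\zeta^*=\Pi_{\bar\zeta}$ and $\Pi_\nu=P(\nu)$. This proves the statement for $P$.

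Next consider
$$
\cB_\zeta=D_\zeta+D_\zeta'+\Pi_\zeta.
$$
This is a bounded holomorphic perturbation of the self-adjoint operator $\db+\db^*$, and $\cB_\zeta^*=\cB_{\bar\zeta}$. It suffices to prove
\begin{equation}\label{apriori}
\|u\|\leq CR^2\|\cB_\zeta u\|,\qquad\zeta\in U_M.
\end{equation}
Indeed, \eqref{apriori} for $\zeta$ and $\bar\zeta$ shows that $\cB_\zeta$ is invertible. The inverse is holomorphic, and $\cB_\nu^{-2}=N_q(\nu)$ in degree $q\geq1$.

Let $v\in\ker D_\zeta$ and $v'\in\ker D_\zeta'$ have degree $q\geq1$. Then
$$
\|D_{\bar\zeta}v\|=\|(D_{\bar\zeta}-D_\zeta)v\|\leq CM\ell\|v\|.
$$
By \eqref{solve} in degree $q+1$, the distance of $v$ from $\ker D_{\bar\zeta}$ is at most $CM\ell^{-1/2}\|v\|$. By \eqref{solve} in degree $q$, this kernel is the range of $D_{\bar\zeta}$, so it is orthogonal to $v'$. For $R_M$ large we get $|\langle v,v'\rangle|\leq\frac12\|v\|\|v'\|$, and thus
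\begin{equation}\label{angle}
\|v\|+\|v'\|\leq2\|v+v'\|.
\end{equation}

Now let $\cB_\zeta u=f$. Sorted by degree, this reads
$$
f_0=\Pi_\zeta u_0+D_\zeta'u_1,\qquad f_q=D_\zeta u_{q-1}+D_\zeta'u_{q+1}\quad(q\geq1).
$$
Applying $\Pi_\zeta$ to the first equation and \eqref{angle} to the others, we obtain
$$
\|\Pi_\zeta u\|+\|D_\zeta u\|+\|D_\zeta'u\|\leq CR\|f\|.
$$
By \eqref{solve}, we can write $u_q=v+r$ with $v\in\ker D_\zeta$ and $\|r\|\leq CR\|f\|$. If $q=0$, then $v=\Pi_\zeta u_0-\Pi_\zeta r$ has norm at most $CR^2\|f\|$. If $q\geq1$, then by \eqref{solve} for $\bar\zeta$ and duality we also have $u_q=v'+r'$ with $v'\in\ker D_\zeta'$ and $\|r'\|\leq CR\|f\|$. Then \eqref{angle} gives $\|v\|\leq2\|r'-r\|$. This proves \eqref{apriori}.
\end{proof}

Two lemmas of a standard kind convert Proposition~\ref{symbol} into local regularity.

\begin{Lem}\label{kernel}
Let $K(\nu)$, $\nu\in\Z^2$, be bounded operators on $\cH$. Suppose that, for every $M$, they extend holomorphically to a set $U_M$ as above, with norm at most $C_M|\Re\zeta|^p$, where $p$ does not depend on $M$. Then the operator-valued distribution $\sum_\nu K(\nu)e^{i\nu\cdot x}$ is $C^\infty$ on $\TT^2\setminus\{0\}$.
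\end{Lem}
\begin{proof}
Differentiation only changes $p$, so it is enough to prove continuity. By repeated convolution, choose cut-offs $\chi_r$ on $\R^2$, equal to $1$ for $|\xi|\leq2^r$ and to $0$ for $|\xi|\geq2^{r+1}$, such that $|\partial_j^a\chi_r|\leq(Cr2^{-r})^a$ for $a\leq r$. Put $K_r=(\chi_{r+1}-\chi_r)K$.

For large $r$, Cauchy's inequalities on discs of radius $Mr/2$ give $\|\partial_j^aK\|\leq C_M2^{pr}(2/M)^a$ for $2^r\leq|\xi|\leq2^{r+2}$ and $a\leq r$. By Leibniz's rule,
$$
\|\partial_j^rK_r\|\leq C_M2^{pr}(3/M)^r.
$$
The same bound holds for the $r$-th differences of $K_r$. Summation by parts yields
$$
\Big\|\sum_\nu K_r(\nu)e^{i\nu\cdot x}\Big\|\leq C_M\Big(\frac{3\cdot2^{p+2}}{M\,|1-e^{ix_j}|}\Big)^r,\qquad j=1,2.
$$
On a given compact subset of $\TT^2\setminus\{0\}$, the sum over $r$ converges uniformly once $M$ is large.
\end{proof}

We write $Q(u,v)=\langle\db u,\db v\rangle+\langle\db^*u,\db^*v\rangle$, and $\Box$ for the associated operator. We denote by $T$ the Lie derivative along $\partial/\partial x_2$.

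\begin{Lem}\label{transversal}
Let $p\in\Sigma$ and let $u\in\Dom\Box$ have degree $q\geq0$. Suppose that, in a fixed neighborhood of $p$ in $\bar\Omega$, the form $\Box u$ is smooth and $T^au\in L^2$ for all $a$. Then $u$ is smooth up to the boundary near $p$.
\end{Lem}
\begin{proof}
For smooth $v\in\Dom\db^*$ supported near $p$ we have
\begin{equation}\label{coercive}
\|v\|_1^2\leq C\big(Q(v,v)+\|Tv\|^2+\|v\|^2\big).
\end{equation}
Indeed, the Morrey--Kohn--H\"ormander formula controls the antiholomorphic derivatives. For a tangential field $Z$ of type $(1,0)$, integration by parts gives $\|Zv\|^2\leq\|\bar Zv\|^2+C\|v\|_1\|v\|$. By \eqref{graph}, $T$ supplies the remaining direction.

Let $u_\epsilon$ be a mollification of $u$ in $x_2$. Since rotations are isometric automorphisms, $T^au_\epsilon\in\Dom\Box$. Smooth forms are dense in the domain of $Q$. Applying \eqref{coercive} to mollified and cut-off approximations of $u$, we see that $T^au_\epsilon\in W^1$ near $p$.

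This form solves the variational problem for $Q(\cdot,\cdot)+\langle T\cdot,T\cdot\rangle$ with datum $T^a(\Box u)_\epsilon-T^{a+2}u_\epsilon$. By \eqref{coercive} the problem is coercive near $p$. Elliptic boundary regularity gives, for nested cut-offs $\chi,\chi'$ supported there,
$$
\|\chi T^au_\epsilon\|_{s+2}\leq C_s\big(\|\chi'T^a(\Box u)_\epsilon\|_s+\|\chi'T^{a+2}u_\epsilon\|_s+\|\chi'T^au_\epsilon\|\big).
$$
By induction on $s$, for all $a$ at once, these norms are finite and bounded as $\epsilon\to0$.
\end{proof}

\begin{Thm}\label{main}
Let $n\geq3$, and let $\Omega\subset\C^n$ be the smooth bounded pseudoconvex domain \eqref{domain}, endowed with the K\"ahler metric $g_\omega$, $\omega\in\cW$.
\begin{itemize}
\item[(i)] If $\omega$ is a trigonometric polynomial, in particular if the metric is Euclidean, then $N_1,\dots,N_n$ and $P$ are locally regular.
\item[(ii)] For all $\omega$ in a dense $G_\delta$ subset of $\cW$, neither $N_1$ nor $P$ is locally regular.
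\end{itemize}
\end{Thm}
\begin{proof}
(i): Let $\cK$ be one of these operators. Outside $\Sigma$ we use Kohn's local theorem at interior and strictly pseudoconvex points, which is valid for any Hermitian metric \cite{FK72}, \cite{K79}. It states that
$$
\|\chi u\|_s\leq C_s(\|\chi'\Box u\|_s+\|u\|)
$$
for $u\in\Dom\Box$ of positive degree and nested cut-offs $\chi,\chi'$ supported away from $\Sigma$. For smooth functions $\alpha$ we have $P\alpha=\alpha-\db^*N_1\db\alpha$ and $\|N_1\db\alpha\|\leq C\|\alpha\|$. By approximation we get, in all cases,
\begin{equation}\label{pseudolocal}
\|\chi\cK\alpha\|_s\leq C_s\big(\|\chi'\alpha\|_{s+2}+\|\alpha\|\big).
\end{equation}

It remains to treat a form $\alpha\in L^2$ which is smooth near a point $p\in\Sigma$. Since $\Box N_q\alpha=\alpha$ and $\Box P\alpha=0$, Lemma~\ref{transversal} reduces us to showing that all the $T^a\cK\alpha$ are in $L^2$ in a fixed neighborhood of $p$.

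Let $\Sigma_p$ be the torus through $p$. Take an invariant cut-off $\chi_0$ equal to $1$ near $\Sigma_p$, and a cut-off $\eta(x)$ equal to $1$ near $x(p)$, both with small support. We split
$$
\alpha=\chi_0\eta\alpha+\chi_0(1-\eta)\alpha+(1-\chi_0)\alpha.
$$
The first term is smooth on $\bar\Omega$, and $T$ commutes with $\cK$, so its image has the required property. The second term vanishes for $x$ near $x(p)$. By Proposition~\ref{symbol} and Lemma~\ref{kernel}, its image is a smooth $\cH$-valued function of $x$ there.

Let $\alpha_\nu$ be the component of frequency $\nu$ of the third term, and put $u=\cK\alpha_\nu$. Let $\chi$ be an invariant cut-off equal to $1$ near $\Sigma_p$ and supported in the interior of $\{\chi_0=1\}$. The support of $\nabla\chi$ meets neither $\Sigma$ nor $\supp\alpha_\nu$. So \eqref{pseudolocal} gives
$$
\big\||\nabla\chi|\,u\big\|\leq C_s|\nu|^{-s}\|\alpha\|\qquad\text{for all }s.
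$$
If $\cK=N_q$, then $Q(u,\chi^2u)=\langle\alpha_\nu,\chi^2u\rangle=0$, and hence
$$
\|\chi u\|^2\leq CQ(\chi u,\chi u)\leq C\big\||\nabla\chi|\,u\big\|^2.
$$
If $\cK=P$, then H\"ormander's estimate gives
$$
\|\chi u\|^2=\langle\alpha_\nu,P(\chi^2u)-\chi^2u\rangle\leq C\|\alpha\|\,\big\||\nabla\chi|\,u\big\|.
$$
In both cases $\|\chi\cK\alpha_\nu\|$ decreases faster than any power of $|\nu|$. This settles the third term.

(ii): Let $\omega$ be as in Corollary~\ref{zeros}~(ii), and suppose that $P$ or $N_1$ is locally regular. We take $x_1\in(-\pi,\pi]$ and put $\Omega'=\Omega\cap\{|x_1|>2\}$. By the closed graph theorem, and by $Pf=f-\db^*N_1\db f$ in the case of $N_1$, we have
\begin{equation}\label{closed}
\|Pf\|_{W^s(\Omega')}\leq C_s\|f\|_1
\end{equation}
for all $s$ and all $f\in C^\infty(\bar\Omega)$ supported in $\{|x_1|\leq1\}$.

Let $\lambda\to\infty$ and $\beta\in(0,\log\lambda)$ be given by the corollary. Put $\zeta=(i\beta-1,\lambda-1)$ and $\Lambda=\|z_2^{\lambda-1}\|$. On $\{|x_1|<\pi\}$ consider the holomorphic function
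$$
G=z_1^{i\beta-1}z_2^{\lambda-1}=e^{i\zeta\cdot x}e_{\zeta,0}.
$$
Note that $|e^{i\zeta\cdot x}|=e^{-\beta x_1}\leq\lambda^{|x_1|}$ and that $\|e_{\zeta,0}\|$ is comparable to $\Lambda$. Fix an even cut-off $\eta_0(x_1)\geq0$, not identically zero, supported in $(-1,1)$. Fix also a cut-off $\eta(x_1)$ supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. The function $f=\eta_0G$ satisfies
\begin{equation}\label{lower}
\|f\|\leq C\lambda\Lambda,\qquad\|f\|_1\leq C\lambda^2\Lambda,\qquad\langle f,\eta G\rangle\geq c\Lambda^2.
\end{equation}
Since $TPf=i(\lambda-1)Pf$, the estimate \eqref{closed} implies
\begin{equation}\label{small}
\|Pf\|_{L^2(\Omega')}\leq C_s\lambda^{-s}\Lambda\qquad\text{for all }s.
\end{equation}
We show that $\langle Pf,\eta G\rangle$ and $\langle f-Pf,\eta G\rangle$ are both $o(\Lambda^2)$, which contradicts \eqref{lower}.

By \eqref{moment} and the choice of $\beta$, the function $e_{\zeta,0}$ is orthogonal to $\ker D_{\bar\zeta}$. By \eqref{solve} and duality, $e_{\zeta,0}=D_\zeta'v$ for an invariant $(0,1)$-form $v$ with $\|v\|\leq C\Lambda$. Thus
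$$
\db^*(\eta\,e^{i\zeta\cdot x}v)=\eta G+r,
$$
where $r$ vanishes outside $\Omega'$ and $\|r\|\leq C\lambda^3\Lambda$. As $Pf$ is holomorphic, $\langle Pf,\eta G\rangle=-\langle Pf,r\rangle$. This is $o(\Lambda^2)$ by \eqref{small}.

The compact set $\{|y_1|\leq1,\ |x_1|\leq2\}$ in the $z_1$-plane has connected complement, and $z_1^{i\beta-1}$ is holomorphic and $O(\lambda^3)$ in a fixed neighborhood of it. By the Bernstein--Walsh theorem, polynomials of degree $d$ approximate it on this set within $C\lambda^3e^{-cd}$. So there is a polynomial $S$ of degree $O(\log\lambda)$ with $|S-z_1^{i\beta-1}|\leq\lambda^{-2}$ there. By the Bernstein--Walsh inequality, $|S|\leq\lambda^C$ for $|z_1|\leq e$.

Now $f-Pf$ is orthogonal to $S(z_1)z_2^{\lambda-1}$ and equals $-Pf$ on $\Omega'$. Integrating separately over $\Omega\setminus\Omega'$ and $\Omega'$, we get
\begin{equation*}
\begin{split}
|\langle f-Pf,\eta G\rangle|&=|\langle f-Pf,\eta G-Sz_2^{\lambda-1}\rangle|\\
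&\leq\lambda^{-2}\Lambda\|f\|+\lambda^C\Lambda\|Pf\|_{L^2(\Omega')}=O(\lambda^{-1}\Lambda^2).
\end{split}
\end{equation*}
This is the desired contradiction.
\end{proof}

\begin{Rem}
The weakly pseudoconvex set $\Sigma$ is a totally real manifold, so $\partial\Omega$ has property~(P) and the Euclidean $N_q$ are compact \cite{Ca84}, \cite{Si87}. By \cite[Theorem~1]{CS09}, they are compact for every metric which is smooth on $\bar\Omega$.

On the other hand, Theorem~\ref{main}~(i) does not come from a superlogarithmic estimate. Take $\omega=1$, $k=n-2$ and $\xi=(0,2\lambda)$. For $a=C\ell^{9/10}$ with $C$ large, Proposition~\ref{gauss} gives
$$
1-\tfrac12a^2\,\E y_1^2\leq\E\cos ay_1\leq\tfrac12,
$$
so that $\E y_1^2\geq c\ell^{-9/5}$. The function $f=y_1z_1^{-1}z_2^{\lambda-1}$ is orthogonal to the holomorphic functions, and it satisfies $\|f\|^2\geq c\ell^{-9/5}\|\db f\|^2$. Hence $\|N_1(\nu)\|\geq c\ell^{-9/5}$ at $\nu=(-1,\lambda-1)$, whereas a superlogarithmic estimate would give $\|N_1(\nu)\|=o(\ell^{-2})$.
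\end{Rem}

\end{document}
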